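\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\usepackage[centering]{geometry}

\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Wronskians and the algebraic rank of Fano foliations}
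\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Liu bounded the algebraic rank of a foliation on a $\bQ$-factorial projective variety from below by the index and by the Seshadri constant of its anti-canonical divisor, and he described the extremal foliations. We give a simpler proof of these theorems. They are all deduced from one elementary estimate, for the order of vanishing of a Wronskian along an invariant divisor. The proof shows that the bounds already hold for the rank of the rationally connected part of the foliation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Kobayashi and Ochiai \cite{KO73}, the index of a Fano manifold is at most its dimension plus one, and only projective space attains this value. For a foliation $\sF\subsetneq T_X$ on a normal projective variety, the role of the dimension is played by the \emph{algebraic rank} $r^a$. This is the rank of the \emph{algebraic part} $\sF^a$, the largest subfoliation of $\sF$ whose general leaves are algebraic. We also write $r^{rc}\leq r^a$ for the largest rank of a subfoliation whose general leaves are algebraic with rationally connected closure. One calls $\sF$ a \emph{Fano foliation} if $-K_{\sF}$ is ample.

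\begin{defn}
Let $\sF$ be a foliation on a $\bQ$-factorial normal projective variety.
\begin{enumerate}
\item For $-K_{\sF}$ big, the generalised index $\widehat\iota(\sF)$ is the supremum of the real numbers $c$ such that $-K_{\sF}-cH$ is pseudoeffective for some ample Cartier divisor $H$.
\item For $-K_{\sF}$ ample, the Fano index $\iota(\sF)$ is the largest rational number $c$ such that $-K_{\sF}\sim_{\bQ}cH$ for some ample Cartier divisor $H$.
\end{enumerate}
\end{defn}

These indices were compared with the rank in \cite{ADK08,AD14,Hor14}, and with the algebraic rank, for smooth $X$, in \cite{AD19}. The general results are due to Liu \cite{Liu22}, and the purpose of this paper is to prove them more simply. The first two are \cite[Theorems 1.2 and 1.3]{Liu22}, except that the first is stated there with $r^a$ alone.

\begin{thm}\label{t.index}
Let $\sF\subsetneq T_X$ be a foliation on a $\bQ$-factorial normal projective variety. If $-K_{\sF}$ is big, then $r^a\geq r^{rc}\geq\widehat\iota(\sF)$.
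\end{thm}

\begin{thm}\label{t.cone}
Let $\sF\subsetneq T_X$ be a Fano foliation on a $\bQ$-factorial normal projective variety. Then $r^a\geq\iota(\sF)$. Equality holds if and only if $X$ is a normal generalised cone with vertex $\bP^{r^a-1}$ over a $\bQ$-factorial polarised variety $(T,\sL)$, and $\sF$ is the pull-back under the projection $X\dashrightarrow T$ of a foliation $\sH$ with $K_{\sH}\sim_{\bQ}0$.
\end{thm}

Cones are recalled in Example \ref{e.cone}. The foliation $\sH$ is allowed to be zero, here and in Theorem \ref{t.max}.

We turn to local positivity. The \emph{Seshadri constant} of a nef $\bR$-divisor $A$ at a smooth point $y$ is $\epsilon(A,y)=\inf_C (A\cdot C)/\mult_yC$, where $C$ runs over the irreducible curves through $y$. We put $\epsilon(A)=\sup_y\epsilon(A,y)$. The next statement contains \cite[Theorems 1.6 and 1.7]{Liu22} and their generalisations \cite[Theorems 4.6 and 4.8]{Liu22}.

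\begin{thm}\label{t.seshadri}
Let $\sF\subsetneq T_X$ be a foliation on a $\bQ$-factorial normal projective variety, and let $A$ be a nef $\bR$-divisor such that $-K_{\sF}-A$ is pseudoeffective. Then $r^a\geq r^{rc}\geq\epsilon(A)$. In particular, if $\epsilon(A)>r^a-1$, then the general leaves of $\sF^a$ have rationally connected closure.
\end{thm}

The last result is \cite[Theorem 1.8]{Liu22}.

\begin{thm}\label{t.max}
Let $\sF\subsetneq T_X$ be a Fano foliation on a projective manifold of dimension $n$. Then $\epsilon(-K_{\sF})=r^a$ if and only if $X\cong\bP^n$ and $\sF$ is the pull-back, under a linear projection, of a purely transcendental foliation on $\bP^{n-r^a}$ with trivial canonical class.
\end{thm}

The idea is easiest to see for an algebraically integrable foliation $\sG\subsetneq T_X$ of rank $r$ and a very ample divisor $H$. Let $D$ be an invariant divisor and let $u$ be a section of $H$ vanishing along $D$. The Wronskian along the leaves of $u$ and $r$ general sections of $H$ is a non-zero section of $K_{\sG}+(r+1)H$. It vanishes along $D$ at least as much as $u$ does, since differentiation along the leaves does not lower the order along $D$. Using Wronskians of high order, we obtain the implication
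\[
H-tD \text{ is pseudoeffective}\quad\Longrightarrow\quad K_{\sG}+(r+1)H-tD\text{ is pseudoeffective}
\]
for every ample $H$ whose Seshadri constant along the leaves is at least one. If $-K_{\sG}-cH$ were pseudoeffective for some $c>r$, this would allow us to increase the largest possible $t$. The same count shows that for $c=r$ the leaves have degree one, which is the starting point for both classifications.

The proofs in \cite{Liu22} go through the singularities of log leaves. They use the non-positivity theorem for relative anti-canonical divisors \cite[Theorem 5.1]{AD13}, Zhuang's results on pairs with large Seshadri constants \cite{Zhu18}, and the classifications \cite[Theorem 1.3]{Hor14} and \cite[Theorem 1.5]{AD19}. We use none of these, and no result of \cite{Liu22}. The general tools that we keep are stated where they are needed. The main ones are the theorem of Campana and P\u{a}un, adjunction for leaves, and two criteria for a fibration to be a projective bundle. We do not revisit the examples of \cite[\S\,6]{Liu22}, which show that the bounds are sharp.

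Wronskians have been applied to foliations before. That they vanish on invariant hypersurfaces is the basic property of Pereira's extactic divisors \cite{Per01}. The closest work is that of Etesse \cite[Main Theorem IV]{Ete21}, who used them to show that $K_{\sG}+(r+1)H$ is nef for a regular foliation on a projective manifold when the Seshadri constants of $H$ are at least one. What we add is the estimate along $D$. It turns $r+1$ into the sharp constant $r$ and detects the case of equality. Our reduction to the algebraically integrable case, and the use of minimal rational curves for Theorem \ref{t.max}, follow \cite{AD19,Liu22}. The identification of the cone follows the outline of \cite{AD14,Hor14}, without the analysis of singularities.

Sections \ref{s.seshadri} and \ref{s.foliations} contain preliminaries. The Wronskian estimate and Theorems \ref{t.index}, \ref{t.cone} and \ref{t.seshadri} are proved in Section \ref{s.bound}. Theorem \ref{t.max} is proved in Section \ref{s.max}.

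\section{Seshadri constants and Fano varieties}\label{s.seshadri}

All varieties are irreducible and defined over $\bC$, and $\bP(\sE)$ parametrises quotients of rank one.

\subsection{Basic properties}\label{s.basic}

We use the following standard facts on a projective variety $Y$.
\begin{enumerate}
\item If $A$ is nef, then $\epsilon(A,y)=\epsilon(A)$ for very general $y$, and $\epsilon(A,y)^{\dim Y}\leq A^{\dim Y}$ at every smooth point \cite[5.1.9 and 5.1.11]{Laz04}.
\item If $M$ is an ample Cartier divisor and $\epsilon(M,y)>a$ for a positive integer $a$, then $jM$ separates $ja$-jets at $y$ for all $j\gg0$ \cite[Theorem 5.1.17]{Laz04}.
\item A pseudoeffective $\bR$-divisor has pseudoeffective restriction to every subvariety through a very general point. It is numerically trivial if its degree with respect to an ample class is zero.
\end{enumerate}

\subsection{Fano varieties of large index}

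The following numerical form of the Kobayashi--Ochiai theorem is needed only for Theorems \ref{t.index} and \ref{t.cone} and the end of Theorem \ref{t.max}. We include the classical argument; compare \cite{Fuj89} and \cite[Theorem 1.1]{AD14}.

\begin{lem}\label{l.KO}
Let $H$ be an ample Cartier divisor on a normal projective variety $Y$ of dimension $r\geq1$. If $K_Y\cdot H^{r-1}\leq-rH^r$, then $H$ embeds $Y$ as $\bP^r$ or as a quadric in $\bP^{r+1}$.
\end{lem}

\begin{proof}
Put $d=H^r$ and $\kappa=K_Y\cdot H^{r-1}$. Let $g\colon Y'\to Y$ be a resolution and set $p(k)=\chi(K_{Y'}+kg^*H)$. By Kawamata--Viehweg vanishing, $p(k)=h^0(K_{Y'}+kg^*H)$ for $k\geq1$. This divisor has degree $\kappa+kd$ with respect to $g^*H$, so $p(1)=\dots=p(r-1)=0$. Hence
\[
p(k)=\frac{(k-1)\cdots(k-r+1)}{r!}\,\bigl(d(k-r)+r\,p(r)\bigr),\qquad 2p(r)=\kappa+(r+1)d,
\]
where the second equality comes from the coefficient of $k^{r-1}$ in Riemann--Roch. An effective divisor $E$ of degree zero on $Y'$ is $g$-exceptional, and so it satisfies $h^0(E)=1$ and $h^0(E+g^*H)=h^0(H)$.

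If $p(r)>0$, we can take $E\sim K_{Y'}+rg^*H$. Then $\kappa=-rd$ and $p(r)=1$, so $d=2$ and $h^0(H)=p(r+1)=r+2$.

If $p(r)=0$, then $\kappa=-(r+1)d$ and $p(r+1)=d>0$, so we can take $E\sim K_{Y'}+(r+1)g^*H$. Then $d=1$ and $h^0(H)=p(r+2)=r+1$.

Finally, a polarised variety of degree $d\leq2$ with $h^0(H)=r+d$ is a projective space or a quadric, embedded by $H$; see \cite{KO73} or \cite[\S\,5]{Fuj90}.
\end{proof}

\section{Foliations}\label{s.foliations}

From now on $X$ is a $\bQ$-factorial normal projective variety of dimension $n$.

\subsection{Basic notions}\label{s.notions}

A \emph{foliation} is a saturated subsheaf $\sG\subset T_X$ closed under the Lie bracket, and $K_{\sG}$ is defined by $\sO_X(-K_{\sG})\cong\det\sG$. Let $X^\circ$ be the open set where $X$ is smooth and $\sG$ is a subbundle of $T_X$. Its complement has codimension at least two. Locally on $X^\circ$ there are holomorphic coordinates $(z,w)$ in which the leaves are given by $w=\text{const}$. A prime divisor $D$ is \emph{invariant} if $D\cap X^\circ$ is a union of leaves. If the general fibres of a dominant rational map are connected and tangent to $\sG$, then $\sG$ is the pull-back of a foliation on the target \cite[Lemma 6.7]{AD13}.

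Suppose that $\sG$ is \emph{algebraically integrable}, that is $\sG=\sG^a$, and that its rank satisfies $0<r<n$. Then $\sG$ has a non-constant rational first integral, and the components of its zero divisor are invariant. In particular, invariant prime divisors exist. Normalising the subvariety of $\Chow(X)$ defined by the closures of the general leaves, and the universal cycle over it, gives the \emph{family of leaves}
\[
T\xleftarrow{\ \pi\ }U\xrightarrow{\ \nu\ }X.
\]
Here $\pi$ is equidimensional, $\nu$ is birational, and the maps $T\to\Chow(X)$ and $U\to T\times X$ are finite. A general fibre $\widetilde F$ of $\pi$ is the normalisation of the closure $F$ of a general leaf. By adjunction for leaves, there is an effective $\bQ$-divisor $\Delta_{\widetilde F}$ with
\begin{equation}\label{e.adj}
K_{\widetilde F}+\Delta_{\widetilde F}\sim_{\bQ}K_{\sG}|_{\widetilde F}.
\end{equation}
See \cite[Lemma 3.9 and Definition 3.11]{AD14}. For a general point $y\in X$, the closure $F$ of the leaf through $y$ is smooth at $y$.

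\subsection{The rationally connected part}

We need the theorem of Campana and P\u{a}un in the following form.

\begin{thm}[{\cite[Theorem 1.1]{CP19}, see \cite[\S\,2.3]{AD19}}]\label{t.CP}
A foliation on a projective manifold whose canonical class is not pseudoeffective contains a non-zero algebraically integrable foliation whose general leaves have rationally connected closure.
\end{thm}

Given $\sF\subsetneq T_X$, fix an algebraically integrable subfoliation $\sR$ of rank $r^{rc}$ whose general leaves have rationally connected closure. We allow $\sR=0$, with $K_{\sR}=0$. Note that $\sR\subset\sF^a$, with equality if $r^{rc}=r^a$.

\begin{lem}\label{l.rc}
The divisor $K_{\sF}-K_{\sR}$ is pseudoeffective. In particular, $r^{rc}>0$ if $-K_{\sF}$ is big.
\end{lem}

\begin{proof}
Pull the family of leaves of $\sR$ back to a resolution $Z$ of its base and normalise the main component. This gives a birational morphism $Y\to X$ and an equidimensional morphism $q\colon Y\to Z$. If $\sR=0$, let $Y=Z$ be a resolution of $X$. Write $\sR_Y\subset\sF_Y$ for the induced foliations, so that $\sF_Y=q^{-1}\sH$ for a foliation $\sH$ on $Z$.

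A variety fibred over a rationally connected base with rationally connected general fibres is rationally connected \cite{GHS03}. By the maximality of $r^{rc}$ and Theorem \ref{t.CP}, the divisor $K_{\sH}$ is therefore pseudoeffective. Since $q$ is equidimensional, $dq$ defines a map $\sF_Y/\sR_Y\to q^*\sH$ outside a subset of codimension two, and this map is generically an isomorphism. Thus $K_{\sF_Y}-K_{\sR_Y}-q^*K_{\sH}$ is linearly equivalent to an effective divisor. Now push forward to $X$.
\end{proof}

\section{Bounding the algebraic rank}\label{s.bound}

In this section $\sG$ denotes an algebraically integrable foliation on $X$ of rank $0<r<n$. We write $F$ for the closure of the leaf through a very general point $y\in X$.

\subsection{Wronskians along an invariant divisor}

Fix a very ample divisor $\Theta$ on $X$. For an ample $\bR$-divisor $H$ we set
\[
\tau(H)=H\cdot\Theta^{r-1}\cdot F,\qquad \gamma(H)=\frac{H^r\cdot F-1}{\tau(H)^{r+1}}.
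\]
Cutting $F$ with $r-1$ general members of $|\Theta|$ through $y$ shows that $\epsilon(H|_F,y)\leq\tau(H)$. It also shows that a non-zero section of $mH$ on $F$ has multiplicity at most $m\tau(H)$ at $y$. If $\epsilon(H|_F,y)\geq1$, we thus have $\tau(H)\geq1$, and $\gamma(H)\geq0$ by \S\,\ref{s.basic}(1).

\begin{lem}\label{l.W}
Let $H$ be an ample $\bR$-divisor with $\epsilon(H|_F,y)\geq1$, let $D$ be an invariant prime divisor, and let $t>0$. If $H-tD$ is pseudoeffective, then so is
\[
K_{\sG}+(r+1)H-\bigl(1+\gamma(H)\bigr)tD.
\]
\end{lem}

\begin{proof}
The function $\gamma$ is continuous and the pseudoeffective cone is closed. Adding a small ample divisor to $H$ and decreasing $t$ slightly, we may assume that $H$ and $t$ are rational, that $\epsilon(H|_F,y)>1$, and that $H-tD$ is big. Choose an integer $a>0$ such that $M=aH$ is Cartier and has a non-zero section $u$ with $\ord_Du\geq at$. Write $\tau=\tau(H)$ and $\gamma=\gamma(H)$. For a large integer $q$, set
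\[
k=qa,\qquad N=\binom{k+r}{r}.
\]

For a line bundle $L$, let $J^k(L)$ be the vector bundle on $X^\circ$ of $k$-jets of sections of $L$ along the leaves. It has rank $N$ and a filtration with quotients $\Sym^i\sG^*\otimes L$ for $0\leq i\leq k$. The multi-indices $I\in\mathbb N^r$ with $|I|\leq k$ have average length $kr/(r+1)$, so
\begin{equation}\label{e.det}
\det J^k(qM)\sim NqM+\frac{Nk}{r+1}K_{\sG}=\frac{Nk}{r+1}\bigl(K_{\sG}+(r+1)H\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 1.} \textit{Counting jets.}
For $0\leq j\leq q$, let $d_j$ be the rank of the map $H^0(X,jM)\to J^k(jM)_x$ at a general point $x$. It is at least the rank at $y$. There is an integer $j_0$, independent of $q$, such that for $j\geq j_0$ the restriction $H^0(X,jM)\to H^0(F,jM)$ is surjective and $jM|_F$ separates $ja$-jets at $y$. Hence
\[
d_q=N\qquad\text{and}\qquad d_j\geq\binom{ja+r}{r}\geq\frac{(ja)^r}{r!}\quad\text{for }j_0\leq j\leq q.
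\]
If $j_0\leq j\leq q/\tau$, a non-zero section of $jM|_F$ has multiplicity at most $ja\tau\leq k$ at $y$, so its $k$-jet is non-zero. In this range we get the better bound
\[
d_j\geq h^0(F,jM)=(H^r\cdot F)\frac{(ja)^r}{r!}+O(j^{r-1}).
\]
Summing over $j$ gives
\begin{equation}\label{e.sum}
\sum_{j=0}^{q-1}d_j\geq\frac{a^r}{(r+1)!}\Bigl(q^{r+1}+(H^r\cdot F-1)\frac{q^{r+1}}{\tau^{r+1}}\Bigr)+O(q^r)=\frac{Nq}{r+1}\bigl(1+\gamma+O(1/q)\bigr).
\end{equation}

\smallskip
\noindent\textbf{Step 2.} \textit{The Wronskian.}
Take a general point $x$, so that $u(x)\neq0$. The subspaces $u^{q-j}H^0(X,jM)$ of $H^0(X,qM)$ increase with $j$, and their images in $J^k(qM)_x$ have dimensions $d_j$. We can therefore choose $s_1,\dots,s_N\in H^0(X,qM)$ whose jets form a basis of $J^k(qM)_x$, and such that for every $j$ the first $d_j$ of them are divisible by $u^{q-j}$. Then
\[
\sum_{i=1}^N\ord_Ds_i\geq at\sum_{j=0}^{q-1}d_j.
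\]
The wedge product $W$ of the jets of $s_1,\dots,s_N$ is a non-zero section of \eqref{e.det} on $X^\circ$. It extends to $X$ by normality.

Near a general point of $D$, choose coordinates $(z,w)$ as in \S\,\ref{s.notions} with $D=\{w_1=0\}$. Up to a unit, $W=\det(\partial_z^Is_i)_{|I|\leq k,\,1\leq i\leq N}$. The $i$-th column is divisible by $w_1^{\ord_Ds_i}$, so \eqref{e.sum} yields
\[
\ord_DW\geq\sum_{i=1}^N\ord_Ds_i\geq\frac{Nk}{r+1}\,t\,\bigl(1+\gamma+O(1/q)\bigr).
\]
Divide the divisor of $W$ by $Nk/(r+1)$ and let $q$ tend to infinity.
\end{proof}

All four theorems rest on the following consequence.

\begin{prop}\label{p.key}
Let $H$ be an ample $\bR$-divisor such that $\epsilon(H|_F,y)\geq1$ for very general $y$. Assume that $-K_{\sG}-cH$ is pseudoeffective for some $c\geq r$. Then:
\begin{enumerate}
\item $c=r$ and $H^r\cdot F=1$;
\item for every invariant prime divisor $D$ there is $\lambda>0$ such that $H|_F\equiv\lambda D|_F$ for very general $F$.
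\end{enumerate}
\end{prop}

\begin{proof}
Fix an invariant prime divisor $D$, and let $\lambda>0$ be the largest number such that $P=H-\lambda D$ is pseudoeffective. For small $s\geq0$ the divisor $H_s=H+sP$ is ample. We have $\epsilon(H_s|_F,y)\geq1$, because $P$ is non-negative on curves through a very general point. Moreover $H_s-\lambda D=(1+s)P$ is pseudoeffective. Apply Lemma \ref{l.W} to $H_s$ with $t=\lambda$, and add $-K_{\sG}-cH$. We find that
\[
\bigl(1+(r+1)s\bigr)P-(c-r)H-\gamma(H_s)\lambda D
\]
is pseudoeffective. The maximality of $\lambda$ forces $c=r$ and $\gamma(H_s)=0$.

Thus $(H+sP)^r\cdot F=1$ for all small $s\geq0$, which gives $H^r\cdot F=1$ and $P\cdot H^{r-1}\cdot F=0$. By \S\,\ref{s.basic}(3), we conclude that $P|_F\equiv0$.
\end{proof}

\subsection{The Kobayashi--Ochiai theorem for foliations}

For a Cartier divisor, the hypothesis on the Seshadri constant is automatic.

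\begin{cor}\label{c.leaf}
Let $H$ be an ample Cartier divisor such that $-K_{\sG}-cH$ is pseudoeffective for some $c\geq r$. Then $c=r$, and $(\widetilde F,H|_{\widetilde F})\cong(\bP^r,\sO(1))$ for a general leaf.
\end{cor}

\begin{proof}
By \eqref{e.adj} and \S\,\ref{s.basic}(3),
\[
K_{\widetilde F}\cdot H^{r-1}\leq K_{\sG}\cdot H^{r-1}\cdot F\leq-rH^r\cdot F.
\]
Intersection numbers are constant in the family, so this holds for a general leaf. By Lemma \ref{l.KO}, the divisor $H|_{\widetilde F}$ is very ample, and hence $\epsilon(H|_F,y)\geq1$. Proposition \ref{p.key} gives $c=r$ and excludes the quadric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.index}]
Suppose that $-K_{\sF}-cH$ is pseudoeffective, with $H$ ample and Cartier. By Lemma \ref{l.rc}, we have $\sR\neq0$ and $-K_{\sR}-cH$ is pseudoeffective. Corollary \ref{c.leaf} gives $c\leq r^{rc}$.
\end{proof}

\begin{example}[Normal generalised cones]\label{e.cone}
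Let $\sL$ be an ample line bundle on a normal projective variety $T$ of positive dimension, and let $\xi$ be the tautological divisor on $\pi\colon U=\bP(\sL\oplus\sO_T^{\oplus r})\to T$. Large multiples of $\xi$ define a birational morphism $\nu\colon U\to X$ onto the \emph{normal generalised cone} over $(T,\sL)$, and $\xi=\nu^*H$ for an ample Cartier divisor $H$. The morphism $\nu$ contracts $\Delta=\bP(\sO_T^{\oplus r})\sim\xi-\pi^*\sL$ onto the \emph{vertex} $\bP^{r-1}$.

Away from the vertex, the projection $h\colon X\dashrightarrow T$ is a vector bundle with zero section $\bP(\sL)$. Since $K_{U/T}\sim-r\xi-\Delta$, every foliation $\sH$ on $T$ satisfies
\[
K_{h^{-1}\sH}\sim-rH+h^*K_{\sH}.
\]
Restricting divisors to the zero section shows that $T$ is $\bQ$-factorial if $X$ is, and that
\begin{equation}\label{e.coneK}
-K_{h^{-1}\sH}\sim_{\bQ}rH\quad\Longleftrightarrow\quad K_{\sH}\sim_{\bQ}0.
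\end{equation}
\end{example}

To recognise cones we use two facts about projective bundles.
\begin{itemize}
\item Let $\pi\colon U\to T$ be an equidimensional projective morphism of normal varieties and $\xi$ a $\pi$-ample Cartier divisor. If the general polarised fibre is $(\bP^r,\sO(1))$, then $U\cong\bP(\pi_*\sO_U(\xi))$, with tautological divisor $\xi$ \cite[Proposition 4.10]{AD14}.
\item For a vector bundle $\sE$ on a smooth projective curve, the pseudoeffective cone of $\bP(\sE)$ is spanned by a fibre $f$ and $\xi-\mu^{\max}(\sE)f$. Here $\mu^{\max}(\sE)$ is the maximal slope of a subbundle; see \cite[Chapter IV, \S\,3]{Nak04} or \cite{Ful11}.
\end{itemize}

\begin{prop}\label{p.cone}
Let $H$ be an ample Cartier divisor such that $Q=-K_{\sG}-rH$ is pseudoeffective. Then $(X,H)$ is a normal generalised cone with vertex $\bP^{r-1}$, and $\sG$ is induced by the projection to its base.
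\end{prop}

\begin{proof}
Consider the family of leaves of $\sG$ and put $\xi=\nu^*H$. By Corollary \ref{c.leaf}, we have $U=\bP(\sE)$ for a nef vector bundle $\sE$ of rank $r+1$ on $T$, with tautological divisor $\xi$. Put $\sL=\det\sE$. As $T\to\Chow(X)$ is finite, the fibres over a curve $B\subset T$ sweep out a subvariety of dimension $r+1$ in $X$. Hence
\begin{equation}\label{e.pos}
\sL\cdot B=\xi^{r+1}\cdot\pi^{-1}(B)>0\quad\text{for every curve }B\subset T.
\end{equation}
The divisor $K_{U/T}\sim-(r+1)\xi+\pi^*\sL$ pushes forward to $K_{\sG}$, so
\[
\xi-\pi^*\sL\sim_{\bQ}\nu^*Q+\Delta
\]
for a $\nu$-exceptional $\bQ$-divisor $\Delta$. By \eqref{e.pos}, the divisor $-\Delta$ is $\nu$-nef. So $\Delta$ is effective by the negativity lemma \cite[Lemma 3.39]{KM98}.

\smallskip
\noindent\textbf{Step 1.} \textit{The vertex.}
Let $B\subset T$ be a very general complete intersection curve of large degree, with $B=T$ if $\dim T=1$. Put $U_B=\pi^{-1}(B)$ and $e=\sL\cdot B>0$. The class $\xi-ef\equiv(\nu^*Q+\Delta)|_{U_B}$ is pseudoeffective, so the maximal destabilising subbundle $\sE_1\subset\sE|_B$ has slope at least $e$. Its degree is at most $e$, because $\sE|_B/\sE_1$ is nef. Hence $\sE_1$ is a line bundle of degree $e$, and the divisor $\Pi=\bP(\sE|_B/\sE_1)\equiv\xi-ef$ spans an extremal ray of the pseudoeffective cone.

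Since $\xi^r\cdot\Pi=0$, the divisor $\Pi$ is covered by curves $\Gamma$ contracted by $\nu$. They do not lie in fibres of $\pi$, so $\Pi\cdot\Gamma<0$. By extremality, $\nu^*Q|_{U_B}$ is numerically a multiple of $\Pi$, and intersecting with $\Gamma$ shows that the multiple is zero. Thus $\Delta|_{U_B}\equiv\Pi$.

Write $\Delta|_{U_B}=b\Pi+\Delta'$, where $\Delta'\equiv(1-b)\Pi$ is effective and does not contain $\Pi$. Effectivity gives $b\leq1$, and intersecting with a general $\Gamma$ gives $b\geq1$. Therefore $\Delta|_{U_B}=\Pi$. As $B$ meets every divisor of $T$, it follows that $\Delta$ is a prime divisor whose general fibre $\Delta_t$ over $T$ is a hyperplane.

The variety $\nu(\Pi)$ has dimension less than $r$, and $\nu$ is finite on the fibres of $\pi$. So $\nu(\Delta_t)=\nu(\Pi)$ for all $t\in B$. Two very general points of $T$ lie on such a curve $B$. Hence $V=\nu(\Delta)$ has dimension $r-1$.

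\smallskip
\noindent\textbf{Step 2.} \textit{A trivial quotient of $\sE$.}
For general $t$, the finite map $\Delta_t\to V$ is birational, because $\xi^{r-1}\cdot\Delta_t=1$. So the normalisation of $(V,H|_V)$ is $(\bP^{r-1},\sO(1))$. The normalisation of $\Delta$ maps finitely and birationally to $T\times\bP^{r-1}$, and is therefore isomorphic to it. We obtain a $T$-morphism $T\times\bP^{r-1}\to\bP(\sE)$ which pulls $\xi$ back to $\sO_{\bP^{r-1}}(1)$. It corresponds to a map
\[
\sigma=(\sigma_1,\dots,\sigma_r)\colon\sE\longrightarrow\sO_T\otimes H^0(\bP^{r-1},\sO(1))=\sO_T^{\oplus r}.
\]
Over each point of $T$ the image of $\sigma$ generates $\sO_{\bP^{r-1}}(1)$. Hence $\sigma$ is surjective, and its kernel is isomorphic to $\sL$.

\smallskip
\noindent\textbf{Step 3.} \textit{The splitting.}
Choose $m$ such that $|mH|$ is base point free. Then $\sigma$ maps $H^0(T,\Sym^m\sE)=H^0(X,mH)$ onto a space of forms of degree $m$ without common zero on $\bP^{r-1}$. By Euler's formula, their partial derivatives of order $m-1$ have no common zero either, so they span all linear forms. Contraction with $\sigma_i$ lifts the $i$-th partial derivative to a map $\Sym^j\sE\to\Sym^{j-1}\sE$. Thus every linear form lifts to $H^0(T,\sE)$, and $\sE\cong\sL\oplus\sO_T^{\oplus r}$.

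Finally, $\sL$ is the restriction of $\xi$ to the section $\bP(\sL)$. It is therefore semiample, and ample by \eqref{e.pos}. Since $X$ is normal and $H$ is ample, $\nu$ is the morphism of Example \ref{e.cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cone}]
Theorem \ref{t.index} gives $r^a\geq r^{rc}\geq\widehat\iota(\sF)\geq\iota(\sF)$. Suppose that $-K_{\sF}\sim_{\bQ}r^aH$ with $H$ ample and Cartier. Then $\sR=\sF^a$, and $-K_{\sR}-r^aH$ is pseudoeffective by Lemma \ref{l.rc}. By Proposition \ref{p.cone}, the pair $(X,H)$ is a cone with vertex $\bP^{r^a-1}$, and $\sF^a$ is induced by its projection $h\colon X\dashrightarrow T$. Hence $\sF=h^{-1}\sH$ for a foliation $\sH$ on $T$. By Example \ref{e.cone}, the variety $T$ is $\bQ$-factorial and $K_{\sH}\sim_{\bQ}0$.

Conversely, for such a cone \eqref{e.coneK} gives $\iota(\sF)\geq r^a$.
\end{proof}

\subsection{Proof of Theorem \ref{t.seshadri}}

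Suppose that $\epsilon(A)>r^{rc}$. Then $A$ is big, so $-K_{\sF}$ is big and $\sR\neq0$. Write $A\equiv A'+E$ with $A'$ ample and $E$ effective. For small $\eta>0$, the divisor $A_\eta=(1-\eta)A+\eta A'$ is ample, $A-A_\eta$ is pseudoeffective, and
\[
c:=\epsilon(A_\eta)\geq(1-\eta)\epsilon(A)>r^{rc}.
\]
The divisor $H=A_\eta/c$ has Seshadri constant one at a very general point, so its Seshadri constant along the leaf of $\sR$ is at least one. By Lemma \ref{l.rc}, the divisor $-K_{\sR}-cH$ is pseudoeffective. This contradicts Proposition \ref{p.key}.

If $\epsilon(A)>r^a-1$, it follows that $r^{rc}=r^a$, that is $\sF^a=\sR$. \qed

\section{Fano foliations with maximal Seshadri constants}\label{s.max}

\subsection{Minimal rational curves}

A uniruled projective manifold $X$ carries a covering family $\mathcal K$ of minimal rational curves. A general member avoids any given subset of codimension two. It is parametrised by an immersion $f\colon\bP^1\to X$ with normal bundle
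\[
N_f\cong\sO_{\bP^1}(1)^{\oplus d}\oplus\sO_{\bP^1}^{\oplus(n-d-1)}
\]
for some $d\geq0$; see \cite[II.3.7 and IV.2.9]{Kol96}.

\begin{thm}[{\cite{Ara06}, \cite[Proposition 2.7]{ADK08}}]\label{t.Araujo}
Let $\sG\subset T_X$ be a non-zero subsheaf such that $f^*\sG$ is ample for a general member $f$ of $\mathcal K$. Then there are a dense open subset $X_0\subset X$ and a projective space bundle $X_0\to T_0$ such that $\sG|_{X_0}\subset T_{X_0/T_0}$.
\end{thm}

\subsection{Proof of Theorem \ref{t.max}}

Put $r=r^a$ and $\sG=\sF^a$, and assume that $\epsilon(-K_{\sF})=r$. Theorem \ref{t.seshadri} gives $\sG=\sR\neq0$, so $X$ is uniruled. By Lemma \ref{l.rc}, Proposition \ref{p.key} applies to $\sG$ with $H=-K_{\sF}/r$ and $c=r$. Its second assertion implies:
\begin{itemize}
\item[$(*)$] a given invariant prime divisor meets every curve in the closure of a very general leaf of $\sG$.
\end{itemize}

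\subsubsection*{Step 1. The foliation $\sG$ is ample on minimal rational curves}
Let $C=f(\bP^1)$ be a very general member of $\mathcal K$. It lies in $X^\circ$. If $C$ were tangent to $\sG$, it would lie in a very general leaf and so would miss a given invariant prime divisor, contrary to $(*)$. Hence $f^*\sG\to N_f$ is injective, and every summand of $f^*\sG$ has degree at most one. On the other hand, Lemma \ref{l.rc} gives
\[
\deg f^*\sG=-K_{\sG}\cdot C\geq-K_{\sF}\cdot C\geq\epsilon(-K_{\sF})=r.
\]
Thus $f^*\sG\cong\sO_{\bP^1}(1)^{\oplus r}$. Ampleness is an open condition, so $f^*\sG$ is ample for a general member of $\mathcal K$.

\subsubsection*{Step 2. The manifold $X$ is a projective space}
Let $X_0\to T_0$ be the bundle given by Theorem \ref{t.Araujo}. Its fibres are projective, so the closure of a general leaf of $\sG$ lies in one of them. If $\dim T_0>0$, the closure of the preimage of a prime divisor of $T_0$ is invariant and misses a general fibre, which contradicts $(*)$. So $T_0$ is a point and $X\cong\bP^n$.

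\subsubsection*{Step 3. Conclusion}
On $\bP^n$, the equality $\epsilon(-K_{\sF})=r$ means that $H$ is the hyperplane class. By Corollary \ref{c.leaf} and Proposition \ref{p.cone}, the general leaves of $\sG$ have degree one and their closures contain a fixed subvariety of dimension $r-1$ and degree one. So $\sG$ is induced by a linear projection $h\colon\bP^n\dashrightarrow\bP^{n-r}$, and $\sF=h^{-1}\sH$. The foliation $\sH$ is purely transcendental because $\sG=\sF^a$. Viewing $\bP^n$ as the cone over $(\bP^{n-r},\sO(1))$, we get $K_{\sH}\sim0$ from \eqref{e.coneK}.

Conversely, for such a pull-back \eqref{e.coneK} gives $\sO(-K_{\sF})\cong\sO_{\bP^n}(r^a)$, and so $\epsilon(-K_{\sF})=r^a$. \qed

\end{document}
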